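# Holes modulo q: hitting a residue is hard, avoiding zero is easy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odd holes and even holes can be detected in polynomial time, and Chudnovsky, Scott and Seymour raised the same problem for other moduli. We prove that for every fixed q ≥ 4 and every r, it is NP-complete to decide whether a graph has a hole of length at least five and congruent to r modulo q. In contrast, a shortest hole whose length is *not* divisible by q can be found in polynomial time for every q. More generally, so can a shortest hole of nonzero sum when the edges are labelled by an abelian group. The same self-contained proof gives polynomial algorithms for shortest odd holes, shortest even holes and balanced matrices.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four.

### Previous results

Even holes can be detected in polynomial time, by Conforti, Cornuéjols, Kapoor and Vušković [10]; see also [5]. So can odd holes, by Chudnovsky, Scott, Seymour and Spirkl [8]. Chudnovsky, Scott and Seymour [7] showed how to find a shortest odd hole, and Cheong and Lu [3] a shortest even hole. Faster algorithms are in [4, 13]. Holes of given parity and length at least a fixed ℓ can also be detected in polynomial time [6, 12].

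Beyond parity, the main known result concerns bipartite graphs. Detecting a hole of length 2 modulo 4 in a bipartite graph is the recognition problem for balanced matrices. It was solved by Conforti, Cornuéjols and Rao [11], and extended to signed matrices in [9]; see also [14].

For general graphs, Chudnovsky, Scott and Seymour [6] wrote that they "currently see no prospect of extending the algorithmic work to test for a hole of length p modulo q". The known hardness results either prescribe a vertex of the hole (Bienstock [1]) or make a length bound part of the input (Hajebi, reported in [12]). To our knowledge, no case with modulus at least three had been settled.

### New results

**Theorem 1.** Fix integers q ≥ 4 and r. It is NP-complete to decide whether a graph has a hole of length at least five and congruent to r modulo q. In particular, if r ≢ 4 (mod q), it is NP-complete to decide whether a graph has a hole of length congruent to r modulo q.

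For example, detecting a hole of length 1 modulo 4 is NP-complete, and so is detecting one of length 3 modulo 4, although detecting one or the other is polynomial. Unless P = NP, the algorithm for length 2 modulo 4 does not extend from bipartite graphs to all graphs.

The odd hole theorem does generalize to every modulus, if "odd" is read as "nonzero". Let Γ be an abelian group, and write 2Γ = {g + g : g ∈ Γ}. Given a labelling γ: E(G) → Γ, the *value* γ(H) of a subgraph H is the sum of its edge labels.

**Theorem 2.** There is a polynomial-time algorithm that, given a graph G, outputs a list 𝓛 of holes with the following property. Let Γ be any abelian group, let γ: E(G) → Γ, and let a ∈ Γ satisfy a = 0 or a ∉ 2Γ. If G has a hole of value different from a, then 𝓛 contains a shortest such hole.

The list depends only on G.

**Corollary 3.** Each of the following can be found in polynomial time, or shown not to exist. The modulus q may be part of the input.

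1. A shortest hole whose length is not divisible by q.
2. For q even and r odd, a shortest hole whose length is not r modulo q.
3. A generating set for the lattice spanned by the edge-incidence vectors of all holes, and hence the greatest common divisor of all hole lengths.
4. A smallest square submatrix of a 0,±1 matrix that has two nonzero entries in each row and column and has entry sum 2 modulo 4. (The matrix is *balanced* if there is none.)

*Proof.* For 1 and 2, label every edge by 1 ∈ ℤ_q.

For 3, let Λ be the lattice spanned by 𝓛, let Γ = ℤ^{E(G)}/Λ, and label each edge by the class of its unit vector. Every listed hole has value zero, so every hole does.

For 4, label the bipartite graph of the matrix by its entries in ℤ_4. Every hole has even value. A submatrix with two nonzero entries in each row and column induces a disjoint union of holes. So we seek a shortest hole of nonzero value. ∎

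The case q = 2 recovers the polynomial-time results of [3, 7, 8, 10]. Our exponent is an absolute constant, but it is large, and we do not improve the known running times in those cases.

Our results leave open the detection of a given residue modulo 3. Section 6 lists the remaining cases.

### Sources of ideas

The reduction is in the spirit of Bonnet and Chang's proof [2] that Maximum Independent Set stays NP-hard when a grid is excluded as an induced minor. The algorithm uses the established method of cleaning. Lemma 6 is a group-labelled analogue of the heavy-edge theorem of [8], and the use of a longest sector is adapted from that paper. Deleting shortcuts appears in [5], and the tie-breaking weights are those of [12]. Our proofs use no outside result except the NP-completeness of 3-SAT.

## 2. Proof of Theorem 1

The problem is in NP, and we reduce from 3-SAT. The difficulty is to control the holes that do not encode satisfying assignments. In our construction every such hole is either very short or turns around exactly twice, which restricts its length modulo q.

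### Parameters

Assume 0 ≤ r < q. We choose e ∈ {0, 2} and w ≥ 2 such that

$$r+2w\not\equiv\lambda+\rho\pmod q\qquad\text{for all }\lambda\in\{2,\ 1+e,\ 2+2e\},\ \rho\in\{1,2\}.\tag{1}$$

- If q ≥ 5 or r is odd, take e = 0 and w = ⌈(4q − r)/2⌉. Then λ + ρ ∈ {2, 3, 4}. Modulo q, the number r + 2w is 0 for even r and 1 for odd r.
- If q = 4 and r is even, take e = 2 and w = (6 − r)/2. Then r + 2w = 6, while λ + ρ ∈ {3, 4, 5, 7, 8}.

Let D ≥ w + 3 be a fixed multiple of q.

### Construction

Take a formula with variables x_1, …, x_p and m clauses of three literals each. By repeating clauses, assume that m is even and m ≥ 2q.

**Tracks.** Each of the 3m occurrences of a literal has a *track*. Start with a path whose vertices have *positions* w, w + 1, …, (p + 1)D from left to right. For each i ∈ {1, …, p}, replace the subpath on positions iD, …, iD + w by two parallel copies. Both copies are attached to the vertices at positions iD − 1 and iD + w + 1. Call them the *true branch* and the *false branch* in *column i*.

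If the literal is x_i, delete the false branch of this track in column i. If it is ¬x_i, delete the true branch.

**Conflict edges.** Let T_i consist of all vertices of true branches in column i, over all tracks. Let F_i consist of the vertices of false branches in column i that have position at most iD + w − e. Add all edges between T_i and F_i.

**Junctions.** Number the clauses cyclically. For even j, add a new vertex adjacent to the left ends of the six tracks of clauses j and j + 1. For odd j, join the six right ends either in the same way or by making them a clique.

There are at least q right junctions. We can therefore choose the number c of clique junctions so that

$$m\big((p+1)D-w\big)+2m-c\equiv r\pmod q.\tag{2}$$

The resulting graph G has size polynomial in the formula.

### From an assignment to a hole

Given a satisfying assignment, choose the track of a true literal in each clause. Traverse the chosen tracks using the branches given by the assignment, and connect them through the junctions. The resulting cycle never meets both T_i and F_i, so it is induced. Its length is the left side of (2), which is at least five.

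### From a hole to an assignment

Let H be a hole of length at least five and congruent to r modulo q. Call column i *active* if H meets both T_i and F_i.

If H meets a branch in an inactive column, it traverses that whole branch and avoids the parallel one. So H moves monotonically along a track until it reaches a junction or an active column.

If H meets a junction, it passes through it exactly once, from one track to another. At a left junction we call this passage a *left turn*; it has length 2. At a right junction we call it a *right turn*; it has length 1 or 2.

Now let column i be active. The hole H has maximum degree two and contains no cycle of length three or four. Hence its vertices in T_i ∪ F_i induce a path U with two or three vertices, alternating between T_i and F_i. The set T_i ∪ F_i separates the part of G to its left from the part to its right. Since H − V(U) is connected, it lies on one side.

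- If it lies on the left, both ends of U have position iD. Call U a right turn. Its length is 1 or 2.
- If it lies on the right, an end of U in T_i has position iD + w. From an end in F_i, the hole continues along the last e vertices of the false branch. Add these vertices to U and call the result a left turn. Both its ends have position iD + w, and its length is 2, 1 + e or 2 + 2e.

Suppose the two ends of such a turn are on the same track. Then U is an edge, and the ends have a common neighbour on H. So H has length 3 or 3 + e. This is impossible, since e = 2 only when q = 4 and r is even. Thus H leaves the turn along two different tracks, moving away from column i.

It follows that H consists of alternating left and right turns, joined by monotone paths.

A left turn in an active column i confines H to that column and the part on its right. It is then the only left turn: a second one would be in an active column further right, and would exclude column i from H. The same argument applies to right turns. So if some column is active, H has exactly one turn of each kind. This is also true if no column is active and H uses two tracks of one clause.

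In either case, H has length 2(jD − w) + λ + ρ for some integer j, with λ and ρ as in (1). This is not r modulo q.

Therefore no column is active, and H traverses exactly one track of every clause. Set x_i true if and only if H meets T_i. A track of x_i forces H to meet T_i. A track of ¬x_i forces H to meet F_i, and hence to avoid T_i. So every clause is satisfied. ∎

## 3. Setup for Theorem 2

Order the edges of G and give the i-th edge weight 1 + 2^{−i}. Distinct edge sets have distinct weights, and a set with fewer edges is lighter. *Length* still means the number of edges.

A *geodesic* of a graph is a path that is the lightest path between its ends. Geodesics are induced, are determined by their ends, and can be computed in polynomial time. Their subpaths are geodesics.

Fix Γ, γ and a, and let C be the lightest hole with γ(C) ≠ a. Thus

$$\text{every hole lighter than } C \text{ has value } a.\tag{3}$$

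We describe a polynomial-time procedure that never looks at γ and makes a bounded number of *guesses*. Each guess is a vertex or one of a bounded number of options, and all bounds are absolute constants. An object *can be found* if such a procedure outputs it when the guesses are correct.

It suffices to show that C can be found. We then run through all sequences of guesses and let 𝓛 consist of the outputs that are holes.

Let N be the length of C. We may assume N > 100, since otherwise we can guess C. We use the following terms.

- An *arc* is a path contained in C, and d_C denotes distance in C.
- Two sets are *anticomplete* if they are disjoint and no edge joins them.
- A vertex outside C is *big* if its neighbours on C cannot be covered by two edges of C. Any arc containing all these neighbours has length at least four.
- A *sector* of a big vertex x is an arc of length at least two whose ends are adjacent to x and whose interior vertices are not. Together with x, it forms a hole shorter than C.

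We use one observation twice. Suppose two disjoint arcs of C can be replaced by lighter paths, so that replacing the first, the second, or both gives holes C_1, C_2, C_12. Then (3) gives the contradiction

$$\gamma(C)=\gamma(C_1)+\gamma(C_2)-\gamma(C_{12})=a.\tag{4}$$

## 4. Finding an arc when there are no big vertices

This section needs no assumption on a.

A *bypass* is an induced path R disjoint from C, together with one or two arcs called its *feet*. There are two kinds.

- A **loop** has one foot W, of length at most N/2. All neighbours of R on C lie in the interior of W. The graph induced on V(W) ∪ V(R) contains a path between the ends of W that is lighter than W.
- A **strut** has R = r_1…r_k with 1 ≤ k ≤ N/10. It has two feet F and F′, each of length at most four (possibly zero), with d_C(F, F′) ≥ k + 2. The vertex r_1 is adjacent to both ends of F, and r_k to both ends of F′. Every edge between R and C joins r_1 to F or r_k to F′.

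Two bypasses are *independent* if their paths are anticomplete and the feet of one are anticomplete to the feet of the other.

**Lemma 4.** There are no three pairwise independent bypasses.

*Proof.* Suppose there are, with paths R_1, R_2, R_3.

Suppose first that the feet of R_1 and the feet of R_2 lie in disjoint arcs A_1 and A_2 respectively. Choose these arcs minimal. The lightest path between the ends of A_i within V(A_i) ∪ V(R_i) is induced and lighter than A_i. Making either or both replacements gives a hole, contrary to (4).

The same holds for the other pairs. So all three bypasses are struts, and the feet of any two alternate around C. Name the feet and the arcs between them so that C reads

$$F_1,\ B_1,\ F_2,\ B_2,\ F_3,\ B_3,\ F_1',\ B_4,\ F_2',\ B_5,\ F_3',\ B_6.$$

By rotating the names, assume that B_3 and B_6 have total length at least (N − 24)/3. Consider the five holes induced by the following pieces.

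| Hole | Struts | Arcs |
|---|---|---|
| H | R_2 | B_2 F_3 B_3 F_1′ B_4 |
| H′ | R_2 | B_5 F_3′ B_6 F_1 B_1 |
| H_12 | R_1, R_2 | B_1 and B_4 |
| H_23 | R_2, R_3 | B_2 and B_5 |
| H_13 | R_1, R_3 | B_1 F_2 B_2 and B_4 F_2′ B_5 |

The first two are shorter than C by the definition of a strut. The other three omit the edges of B_3 and B_6, and have at most 2(N/10 + 1) edges outside C. Since N > 100, they too are shorter than C. Counting each edge gives

$$\gamma(C)=\gamma(H)+\gamma(H')+\gamma(H_{13})-\gamma(H_{12})-\gamma(H_{23})=a,$$

a contradiction. ∎

**Lemma 5.** Let G′ be a given induced subgraph of G with no big vertex. Then any arc P contained in G′ can be found.

*Proof.* By splitting P into at most three pieces, we may assume that it has length at most N/2.

The *zone* of a bypass is the set of vertices of C within distance two, along C, of its feet. We prove the lemma by downward induction on h ∈ {0, 1, 2, 3}, under the following additional hypothesis.

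> There are h pairwise independent bypasses whose zones are disjoint from P, and no vertex of G′ − V(C) lies in or has a neighbour in one of their paths or zones.

The case h = 3 is vacuous by Lemma 4, and h = 0 is the case we want.

Write P = c_0…c_m, and continue the indexing around C modulo N. If m ≤ 100, guess P. Otherwise guess its first seven and last seven vertices. Delete from G′ every vertex outside P that has a neighbour among the first six or last six vertices of P.

A *shortcut* is a path of G′ between two vertices of P that is lighter than the corresponding subarc of P. If there is none, P is a geodesic of G′ and can be found. Otherwise let R be the lightest shortcut. Let it have length ℓ ≥ 2 and ends c_i, c_j, where i < j.

By minimality, R is a geodesic of G′ and its interior is disjoint from P. Hence 6 ≤ i < j ≤ m − 6. Also j − i ≥ ℓ.

Every subarc of P of length less than ℓ is a geodesic of G′. So every subarc of length at most 20ℓ is a union of at most 40 geodesics, and can be found. We may therefore assume m > 20ℓ. By symmetry, assume i ≤ m/2.

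**Claim.** Some subpath of R is the path of a strut, or of a loop whose foot is a subarc of P of length at most 20ℓ.

Suppose no subpath gives a strut. Call a vertex v of R *attached* if it lies on C or has a neighbour on C. For each attached v we define an arc F(v). If v is on C, let F(v) = {v}.

Otherwise, since v is not big, its neighbours on C are the union of two cliques of C. These cliques are at distance at most two, or v alone would be a strut. Let F(v) be the shortest arc containing them. It has length at most four.

Let v and v′ be consecutive attached vertices, at distance d along R. Then

$$d_C(F(v),F(v'))\le d+2.\tag{5}$$

Indeed, if either vertex is on C, then d = 1 and the left side is at most one. If neither is on C and (5) fails, the subpath between them is a strut.

Each step from one attached vertex to the next therefore advances at most d + 6 ≤ 7d along C. So every F(v) has its indices in [i − 7ℓ, i + 7ℓ], which is contained in (−m/2, m − 1).

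Suppose some F(v) contains a negative index. Take the last such v along R from c_i. Let v′ be the next attached vertex, at distance d from v. Since v ≠ c_i, we have d ≤ ℓ − 1.

All indices in F(v) are at most three. By (5), the least index z in F(v′) satisfies 0 ≤ z ≤ d + 5. Hence

$$j-z\ge(6+\ell)-(d+5)>\ell-d.$$

In particular v′ ≠ c_j. So v′ is outside C and adjacent to c_z. Go from c_z to v′ and then along R to c_j. This path has length at most ℓ − d, so it is a shortcut lighter than R, a contradiction.

Thus the interior of R is disjoint from C. It is the path of a loop whose foot has indices from max(0, i − 7ℓ − 1) to i + 7ℓ + 1. This proves the claim.

The path, feet and zone of this new bypass can be found. Its path is anticomplete to the previous paths, by hypothesis.

Its feet avoid the previous zones. For a loop, this holds because the foot lies in P. For a strut, the ends of each foot avoid those zones by hypothesis. A foot has at most three interior vertices, while each zone is a union of arcs with at least five vertices, so the whole foot avoids them. Hence the new bypass is independent of the previous ones.

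Deleting the new zone splits P into at most three arcs P′. Treat each separately. Guess its ends, and delete from G′ all other vertices that lie in or have a neighbour in the new path or zone. The arc P′ survives, and the additional hypothesis holds with h + 1 bypasses. By induction each P′ can be found, and hence so can P. ∎

## 5. Removing the big vertices

**Lemma 6.** Assume a = 0 or a ∉ 2Γ. Let x be a big vertex with a sector S of length at least 20, and suppose every big vertex has a neighbour in S. Then there is a set X of at most 20 vertices of C such that every big vertex other than x is adjacent to x or has a neighbour in X.

*Proof.* Index C modulo N so that S = c_t…c_N, where 0 < t < N. Let D be the arc c_0…c_t. Let X_0 consist of the at most 18 vertices of C within distance four, along C, of c_0 or c_t.

Let Y be the set of big vertices other than x that have no neighbour in X_0 ∪ {x}. The neighbours on C of any y ∈ Y have indices in [5, t − 5] ∪ [t + 5, N − 5].

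For y ∈ Y, a *link* is an induced path from x to y whose interior is an arc.

**Step 1. For each y ∈ Y, all links have the same value f(y), and 2f(y) = a.**

First, y has a neighbour in D. Otherwise we could replace D by c_0xc_t, and replace the minimal subarc of S containing the neighbours of y by a two-edge path through y. This contradicts (4).

Exactly two links meet the interior of S: a link L through c_t and a link L′ through c_0. Call the other links *outer*. Call two links *compatible* if their interiors are anticomplete.

Two compatible links form a hole with two vertices outside C. This hole misses one of the sets

$$\{c_1,\dots,c_4\},\qquad\{c_{t+1},\dots,c_{t+4}\},\qquad\{c_{N-4},\dots,c_{N-1}\},$$

so it is shorter than C. Thus the values of compatible links sum to a.

Since x is big, it has a neighbour in c_2…c_{t−2}. So does y, and hence some link has its interior in that arc. This link is compatible with both L and L′. Therefore γ(L) = γ(L′).

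The interior of an outer link has an end with index in [5, t − 5]. So it cannot meet both {c_0, c_1} and {c_{t−1}, c_t}, and the link is compatible with L or L′. Hence every outer link has value a − γ(L).

Since y is big, it has two nonadjacent neighbours in S or two nonadjacent neighbours in D. In the first case L and L′ are compatible. In the second case, go backwards from the first neighbour of y in D to the nearest neighbour of x, and forwards from the last in the same way. This gives two compatible outer links.

In both cases 2γ(L) = a. So every link has value γ(L), which proves Step 1.

If a ∉ 2Γ, it follows that Y is empty, and we take X = X_0. From now on a = 0. Put f(x) = 0, so that 2f(z) = 0 for every z ∈ Y ∪ {x}.

**Step 2. A potential on sectors.**

Define σ: ℤ → Γ by σ(0) = 0 and σ(i + 1) − σ(i) = γ(c_ic_{i+1}). Then σ(i + N) = σ(i) + γ(C).

For z ∈ Y ∪ {x}, a *z-interval* is an open real interval (i, j), with integer ends, such that c_i…c_j is a sector of z. Its *potential* is

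$$\nu_z(i,j)=\sigma(i)-\gamma(zc_i)+f(z)=\sigma(j)+\gamma(zc_j)+f(z).$$

The two expressions agree because the sector and z form a hole of value zero.

Two intervals *cross* if they intersect and neither contains the other. If (i, j) is a z-interval and (i′, j′) is a z′-interval with i < i′ < j < j′, then

$$\nu_z(i,j)-\nu_{z'}(i',j')=\gamma(z'c_{i'}\cdots c_jz)+f(z)+f(z').\tag{6}$$

When {z, z′} = {x, y} with y ∈ Y, the path in (6) is a link. So an x-interval and a y-interval that cross have the same potential.

**Step 3. Two more vertices suffice.**

Let K be the set of k ∈ {0, …, t} such that x is adjacent to c_k. We claim there are consecutive elements k, k′ of K such that every y ∈ Y is adjacent to c_k or c_{k′}. Adding these two vertices to X_0 then proves the lemma.

Suppose the claim fails. We will carry the potential once around C and deduce that γ(C) = 0.

A *block* of y ∈ Y is a maximal nonempty set B of consecutive elements of K such that y is adjacent to no c_k with k ∈ B. Let 𝓕(B) consist of

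- the y-intervals containing an element of B, and
- the x-intervals that have both ends in B and contain the index of a neighbour of y.

Two consecutive elements of B either lie in the same y-interval, or lie in two y-intervals that both cross the x-interval between them. So 𝓕(B) is connected by crossings between x-intervals and y-intervals. All its members therefore have the same potential ν(B). Their union U(B) is an interval, and U(B) ∩ K = B.

By assumption, every consecutive pair of K lies in some block. Take a minimal family of blocks covering all these pairs, and order it from left to right as B_1, …, B_p. Then 0 ∈ B_1 and t ∈ B_p. Any two successive blocks intersect, and neither contains the other.

Let B and B′ be successive blocks, belonging to y and y′ respectively. We show that ν(B) = ν(B′). Note that y ≠ y′, since distinct blocks of one vertex are disjoint.

Let k be the element of K just before B′, and k′ the element just after B. Then k ∈ B and k′ ∈ B′. So c_k is adjacent to y′ but not y, and c_{k′} is adjacent to y but not y′. Both indices lie in [5, t − 5]. An element of B ∩ B′ lies strictly between them, so c_k and c_{k′} are nonadjacent.

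Both y and y′ have neighbours in c_{t+5}…c_{N−5}. Let Q be an induced path from y′ to y with interior in this arc; it may be a single edge. The cycle x c_k Q c_{k′} x is a hole. It has three vertices outside C and avoids X_0, so it is shorter than C. The paths x c_k y′ and x c_{k′} y are links. Hence

$$\gamma(Q)=f(y)+f(y').\tag{7}$$

Next, some member of 𝓕(B) crosses some member of 𝓕(B′). Suppose not. Since U(B) meets U(B′), a member I of one family is contained in a member J of the other. Any member of the first family that crosses I meets J and does not contain J, so it too lies in J. By connectedness the whole first family lies in J. This is impossible, since neither of U(B) and U(B′) contains the other.

If the crossing pair includes an x-interval, then ν(B) = ν(B′) by Step 2.

Otherwise the pair consists of a y-interval and a y′-interval, and their intersection lies in (k, k′). The path in (6) then forms a hole with Q. This hole has two vertices outside C and avoids X_0, so it is shorter than C. By (7), the path has value f(y) + f(y′). Now (6) gives ν(B) = ν(B′) again.

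Consequently ν(B_1) = ν(B_p).

Every member of Y has a neighbour in the interior of S. So the member of 𝓕(B_1) containing 0 crosses the x-interval (t − N, 0). Likewise, the member of 𝓕(B_p) containing t crosses the x-interval (t, N). Therefore

$$\gamma(C)=\nu_x(t,N)-\nu_x(t-N,0)=\nu(B_p)-\nu(B_1)=0,$$

a contradiction. ∎

**Proof of Theorem 2.** We first find an arc S in which every big vertex has a neighbour. If some arc with 21 vertices has this property, guess it.

Otherwise some big vertex has a sector of length at least 20. Choose a longest sector S over all big vertices, say a sector of x. Every big vertex has a neighbour in S, since otherwise it would have a longer sector.

Guess x, the ends of S, the set X of Lemma 6, and the neighbours of X on C. Delete from G

- the vertex x,
- the neighbours of x other than the ends of S, and
- the vertices outside C that have a neighbour in X.

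The remaining graph contains S and has no big vertex. By Lemma 5, S can be found.

Now return to G. Guess the two vertices of C − V(S) adjacent to the ends of S. Delete all other vertices outside S that have a neighbour in S. The remaining graph contains C and has no big vertex. Applying Lemma 5 to two arcs covering C finds C. ∎

## 6. What remains open

1. **Residues modulo 3.** The unwanted holes in Section 2 occupy three residues, so the reduction needs q ≥ 4. In particular, we do not settle the detection of holes of length divisible by three, asked about in [6, 12]. Theorem 2 does decide whether *all* holes have length divisible by three.
2. **The residue 4 when holes of length four count.** Our construction contains such holes. For q ≥ 4 and r ≡ 4 (mod q), Theorem 1 therefore needs its length restriction.
3. **Avoiding other values.** We do not know whether Theorem 2 holds for nonzero a ∈ 2Γ. The restriction on a is used only in Lemma 6.
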